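\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\wv}{\check{\mathbf{w}}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
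\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\title[Mirror symmetry for simple singularities]
{A short proof of homological mirror symmetry
for Milnor fibers of simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lekili and Ueda which identifies
the wrapped Fukaya category of an ADE Milnor fiber of dimension at least two
with a category of matrix factorizations.
On each side, the endomorphism algebra of a generator is a filtered
deformation of the Ginzburg dg algebra,
and one elementary lifting argument trivializes both deformations.
The argument is uniform in the Dynkin type.
It needs no computation of Hochschild cohomology, no Koszul duality,
and no formal change of coordinates.
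\end{abstract}

\maketitle

\section{Introduction}

Simple hypersurface singularities of dimension $n$
are indexed by the simply laced Dynkin diagrams.
Their equations $\wv$, and the Berglund--H\"ubsch transposes $\w$
of these equations, are
\begin{align}
 \wv = \check f(x_1,x_2) + x_3^2 + \cdots + x_{n+1}^2,
 \qquad
 \w = f(x_1,x_2) + x_3^2 + \cdots + x_{n+1}^2,
\end{align}
with $\check f$ and $f$ as follows:
\begin{align} \label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & A_\ell \ (\ell \ge 1) & D_\ell \ (\ell \ge 4) & E_6 & E_7 & E_8 \\ \hline
 \check f & x_1^{\ell+1}+x_2^2 & x_1^{\ell-1}+x_1x_2^2
  & x_1^4+x_2^3 & x_1^3+x_1x_2^3 & x_1^5+x_2^3 \\
 f & x_1^{\ell+1}+x_2^2 & x_1^{\ell-1}x_2+x_2^2
  & x_1^4+x_2^3 & x_1^3x_2+x_2^3 & x_1^5+x_2^3
\end{array}
\end{align}
Introduce one more variable $x_0$ and put
\begin{align}
 W = \w + x_0 x_1 \cdots x_{n+1}.
\end{align}
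Let $\Gamma_\w \subset (\bC^\times)^{n+2}$ be the subgroup
on which all the monomials of $W$ take the same value.
We write $\mf$ for dg categories of equivariant matrix factorizations
and $\cW$ for derived wrapped Fukaya categories.
Both are $\bZ$-graded, $\bC$-linear, and idempotent-completed.
Lekili and Ueda conjectured the following statement
for all invertible polynomials \cite{LU1}
and proved it for simple singularities \cite{LU2}.

\begin{theorem} \label{th:main}
For every $n \ge 2$ and every type in \eqref{eq:table},
there is a quasi-equivalence
\begin{align}
 \mf(\bA^{n+2}, \Gamma_\w, W) \simeq \cW(\wv^{-1}(1)).
\end{align}
\end{theorem}

The proof in \cite{LU2} compares both categories
with the Ginzburg dg algebra $\sG$ of the Dynkin quiver.
On the left, the monomial $x_0 \cdots x_{n+1}$ is removed
by an equivariant version of Arnold's normal form theorem
and Orlov's theorem on formal completions.
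On the right, the hard case is $n=2$,
where Floer theory gives a multiplicative version of $\sG$.
It is identified with $\sG$ by the deformation theory of
Etg\"u and Lekili \cite{EL1}
and a type-by-type computation of Hochschild cohomology.

Liu and Wang \cite{LW} later identified the relevant Hochschild group
with the trace space of the preprojective algebra,
which had been computed in \cite{MOV,Sch}.
This replaces the last computation and leaves the other steps in place.
Isomorphisms between the zeroth cohomologies
of the additive and multiplicative algebras were obtained
by Crawley-Boevey \cite{CB} using monodromy,
and by Kaplan \cite{Kap} using explicit formulas,
checked by computer for $E_7$ and $E_8$.
Gammage \cite{Gam} treats a $\bZ/2$-graded form of the general conjecture
by microlocal methods, in part conditionally.

Our proof has three steps.
The first is a rigidity statement (Proposition~\ref{pr:rigid}).
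If a filtered dg algebra has associated graded algebra quasi-isomorphic to $\sG$,
and its filtration converges in each cohomological degree,
then it is itself quasi-isomorphic to $\sG$.
One simply lifts the generators of $\sG$.
Error terms occur only for $n=2$,
and they can be absorbed because they are sums of commutators,
as a few lines with the McKay correspondence show.

The second step applies this to the wrapped Fukaya category
(Proposition~\ref{pr:A}).
Only convergence needs proof.
It follows from the observation that the multiplicative preprojective relation
and its inverse are the two entries of the \emph{additive} relation
for certain $2 \times 2$ matrices.

The third step applies the same statement to matrix factorizations
(Proposition~\ref{pr:B}).
We keep the potential $W$ as it is, write down a generator,
and filter its endomorphisms by powers of $x_0$.

Besides standard facts, recalled where they are used,
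we quote two results, both of which are also starting points of \cite{LU2}.
They are the presentation of the wrapped Fukaya category of a plumbing
(Theorem~\ref{th:plumbing})
and the existence of a tilting object for the plane curve $f$
(Theorem~\ref{th:curve}).
The first holds for all trees and yields the multiplicative algebra when $n=2$.
The second involves neither $x_0$ nor $W$.

Sections~\ref{sc:rigid}, \ref{sc:A} and \ref{sc:B}
carry out the three steps in order,
and Theorem~\ref{th:main} is deduced at the end of Section~\ref{sc:B}.

\section{Ginzburg dg algebras and their filtered deformations}
\label{sc:rigid}

Fix $n \ge 2$.
Let $Q$ be the Dynkin diagram, with $\ell$ vertices,
oriented so that all arrows point towards one chosen leaf.
Let $A = \bC Q$ be its path algebra, with vertex idempotents $e_v$.
Paths are composed from right to left.

The \emph{Ginzburg dg algebra} $\sG$ is the path algebra
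generated by the arrows $a$ of $Q$ in degree $0$,
reversed arrows $a^*$ in degree $2-n$,
and a loop $h_v$ at each vertex in degree $1-n$.
With $h = \sum_v h_v$, the differential is
\begin{align}
 da = da^* = 0, \qquad dh = \sum_a (a^*a - aa^*).
\end{align}
Give $a$ \emph{weight} $0$ and give $a^*$ and $h_v$ weight $1$.
The part $\sG_p$ of weight $p$ is a subcomplex
lying in degrees at most $p(2-n)$,
and $\sG$ is the tensor algebra of $\sG_1$ over $\sG_0 = A$.

The complex
$\sG_1 = (\bigoplus_v A h_v A \to \bigoplus_a A a^* A)$
is the bimodule dual of the standard projective resolution of $A$,
shifted by $n-1$; see \cite[Sections 4 and 6]{Kel}.
Thus, if $DA$ denotes the linear dual of $A$, then
\begin{align} \label{eq:inverse}
 \sG_1 \text{ is inverse to } DA[1-n] \text{ under } \Lotimes_A.
\end{align}
In terms of the Auslander--Reiten translation $\tau$,
this gives $\sG_p \simeq \tau^{-p}A[p(n-2)]$ as a one-sided module.
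Since $Q$ is Dynkin, a positive power of $\tau^{-1}$ sends $A$ to $A[2]$
(see \cite{Hap}). Hence
\begin{align} \label{eq:Gconv}
 \text{for each } j, \qquad H^j(\sG_p) = 0 \quad \text{for } p \gg 0.
\end{align}
For $n=2$, the algebra $H^0(\sG)$ is the \emph{preprojective algebra}
$\Pi = \bigoplus_p \Pi_p$.
By \eqref{eq:Gconv}, the ideal $\fn \subset \Pi$
generated by all $a$ and $a^*$ is nilpotent.

The next lemma says that $\Pi/[\Pi,\Pi]$ vanishes in positive weight.
This is known from \cite{MOV,Sch},
where positive characteristic is treated as well.
Over $\bC$ it has a very short proof.

\begin{lemma} \label{lm:comm}
For $p \ge 1$, every element of $\bigoplus_v e_v \Pi_p e_v$ has the form
\begin{align} \label{eq:comm}
 \sum_a \bigl( [a^*, \xi_a] + [\zeta_a, a] \bigr),
\end{align}
where $\xi_a \in \Pi_{p-1}$ has the same source and target as $a$,
and $\zeta_a \in \Pi_p$ has the same source and target as $a^*$.
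\end{lemma}

\begin{proof}
We use the McKay correspondence in the form of
\cite[Theorem 0.1 and Section 3]{CBH}.
There is a finite subgroup $H \subset \mathrm{SL}_2(\bC)$
with $\ell+1$ irreducible representations
such that $\bC[y,z] \rtimes H$ is Morita equivalent
to the preprojective algebra of the extended Dynkin diagram,
and the extending vertex corresponds to $e = |H|^{-1} \sum_{g \in H} g$.
Therefore $\Pi$ is Morita equivalent to $U = (\bC[y,z] \rtimes H)/(e)$.

For a linear form $l$ and a polynomial $\varphi$ we have
$[l, \varphi g] = (l - g(l))\varphi g$.
If $g \ne 1$, then $1-g$ is invertible on linear forms.
So $\varphi g \in [U,U]$ whenever $g \neq 1$ and $\varphi(0)=0$.
The same then holds for $g=1$, since $1 = -\sum_{g \ne 1} g$ in $U$.
Thus $U/[U,U]$ is spanned by the image of $\bC H/(e)$,
a product of $\ell$ matrix algebras, and
\[
 \dim \Pi/[\Pi,\Pi] = \dim U/[U,U] \le \ell.
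\]
As $\Pi/\fn = \bC^\ell$ is commutative, it follows that $\fn = [\Pi,\Pi]$.

By the identity $[rs,t] = [r,st]+[s,tr]$,
the space $[\Pi,\Pi]$ is the sum of the spaces
$[e_v,\Pi]$, $[a,\Pi]$ and $[a^*,\Pi]$.
Projecting to $\bigoplus_v e_v \Pi_p e_v$ kills the first of these
and gives \eqref{eq:comm}.
\end{proof}

\begin{definition} \label{df:conv}
Let $\sB$ be a dg algebra
with closed orthogonal idempotents $e_v$ summing to $1$,
and with subcomplexes $\sB = F^0 \supset F^1 \supset \cdots$
such that $F^p F^q \subset F^{p+q}$.
We call $\sB$ a \emph{convergent deformation} of $\sG$ if
\begin{itemize}
 \item[(a)] there is a quasi-isomorphism of dg algebras
 $\psi \colon \sG \to \gr \sB$ which fixes each $e_v$
 and sends $\sG_p$ to $\gr^p \sB = F^p/F^{p+1}$, and
 \item[(b)] for each $j$, one has $H^j(F^p) = 0$ for $p \gg 0$.
\end{itemize}
\end{definition}

\begin{proposition} \label{pr:rigid}
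For every convergent deformation $\sB$ of $\sG$,
there is a quasi-isomorphism of dg algebras $\sG \to \sB$.
\end{proposition}

\begin{proof}
If $j > p(2-n)$ and $q \ge p$, then $H^j(\gr^q \sB) = 0$,
so $H^j(F^{q+1}) \to H^j(F^q)$ is surjective.
Together with (b), this gives
\begin{align} \label{eq:vanish}
 H^j(F^p) = 0 \qquad \text{for } j > p(2-n).
\end{align}
In particular, every cocycle of degree $p(2-n)$ in $\gr^p \sB$
lifts to a cocycle in $F^p$,
since the obstruction lies in $H^{p(2-n)+1}(F^{p+1}) = 0$.

All choices below are made in the appropriate summands $e_v \sB e_{v'}$.
Lift $\psi(a)$ and $\psi(a^*)$
to cocycles $\alpha_a \in F^0$ and $\beta_a \in F^1$,
and lift $\psi(h)$ to an element $\eta = \sum_v \eta_v$ of $F^1$.
The error
\[
 \epsilon = \sum_a [\beta_a, \alpha_a] - d\eta
\]
is a cocycle of degree $2-n$ in $\bigoplus_v e_v F^2 e_v$.
We claim that the lifts can be chosen with $\epsilon = 0$.
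If $n \ge 3$, then $H^{2-n}(F^2) = 0$ by \eqref{eq:vanish},
so it suffices to change $\eta$ by an element of $F^2$.

Let $n = 2$, and suppose that $\epsilon \in F^p$ with $p \ge 2$.
Write its class in $H^0(\gr^p \sB) \cong \Pi_p$ in the form \eqref{eq:comm}.
Lift $\xi_a$ and $\zeta_a$ to cocycles
$\tilde\xi_a \in F^{p-1}$ and $\tilde\zeta_a \in F^p$,
and subtract these from $\alpha_a$ and $\beta_a$ respectively.
The results still lift $\psi(a)$ and $\psi(a^*)$, and the new error is
\[
 \epsilon
 - \sum_a \bigl( [\beta_a, \tilde\xi_a] + [\tilde\zeta_a, \alpha_a] \bigr)
 + \sum_a [\tilde\zeta_a, \tilde\xi_a].
\]
The last sum lies in $F^{2p-1} \subset F^{p+1}$,
so the new error is exact in $\gr^p \sB$.
After changing $\eta$ by an element of $F^p$, it lies in $F^{p+1}$.
By (b), finitely many such steps lead to a $p$ with $H^0(F^p)=0$,
and one more change of $\eta$ proves the claim.

Now $a \mapsto \alpha_a$, $a^* \mapsto \beta_a$, $h_v \mapsto \eta_v$
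defines a filtered map of dg algebras $\sG \to \sB$
whose associated graded map is $\psi$.
It induces quasi-isomorphisms $\sG/\sG_{\ge p} \to \sB/F^p$ for all $p$.
In any given degree, these quotients have the same cohomology
as $\sG$ and $\sB$ once $p$ is large, by \eqref{eq:Gconv} and (b).
\end{proof}

\begin{remark}
The idea of trivializing a deformation of $\sG$ order by order
comes from \cite{EL1}.
The map \eqref{eq:comm} is the one whose cokernel is identified
with Hochschild cohomology in \cite{LW}.
Condition (b) makes the process terminate, so no completion is needed.
\end{remark}

\section{Wrapped Fukaya categories and multiplicative preprojective algebras}
\label{sc:A}

Define a dg algebra $\sM$ as follows.
For $n \ge 3$, put $\sM = \sG$.
For $n=2$, take the graded algebra underlying $\sG$, with $da = da^* = 0$ and
\begin{align} \label{eq:mult}
 dh_v = \prod_{a \text{ out of } v} (1+a^*a)
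      - \prod_{a \text{ into } v} (1+aa^*).
\end{align}
It is classical that $\wv^{-1}(1)$ is the plumbing of copies of $T^*S^n$
along $Q$: this holds for $n=1$ and persists under suspension \cite{Sei2}.
Wrapped Fukaya categories of such plumbings are computed
in \cite{EL1,EL2} for $n=2$ and in \cite{Asp} for $n \ge 3$.
We use the formula of Karabas and Lee, which covers all $n \ge 2$.

\begin{theorem}[{\cite[Theorem 1.1]{KL}}] \label{th:plumbing}
The wrapped Fukaya category of the plumbing of copies of $T^*S^n$ along $Q$
is generated by cotangent fibers, one for each vertex.
Their endomorphism algebra is quasi-isomorphic to $\sM$ if $n \ge 3$,
and to the dg localization of $\sM$ at the elements $1+a^*a$ if $n=2$.
\end{theorem}

Here all the intersection signs in \cite{KL} are taken to be $-(-1)^{n(n-1)/2}$.
On a tree, this can be arranged by reorienting the spheres.

The localization has no effect in our case.
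Let $n=2$ and put $\Lambda = H^0(\sM)$.
At a leaf with arrow $a$, the relation in $\Lambda$ says
that $a^*a$ or $aa^*$ is zero.
At a bivalent vertex with incoming arrow $a_1$ and outgoing arrow $a_2$,
it says that $a_2^*a_2 = a_1a_1^*$.
Moreover, $a^*a$ is nilpotent if and only if $aa^*$ is.
Working inwards from the leaves, we see that all these elements are nilpotent.
So $1+a^*a$ and $1+aa^*$ are already invertible in $\Lambda$,
which is therefore the multiplicative preprojective algebra of \cite{CBS}
with parameter $1$.
For all $n \ge 2$ we obtain
\begin{align} \label{eq:W}
 \cW(\wv^{-1}(1)) \simeq \perf \sM.
\end{align}

We have $\sM = \sG$ unless $n=2$ and $Q$ has a trivalent vertex.
In that case, call the two arrows into this vertex $b$ and $c$,
in the order in which they occur in \eqref{eq:mult}.
Put $u_b = 1+cc^*$, and $u_a = 1$ for $a \neq b$. Then
\begin{align} \label{eq:dh}
 dh = \sum_a (a^*a - aa^*u_a) = \sum_a (a^*a - aa^*) - bb^*cc^*.
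\end{align}
Fix $N \ge 1$ with $\fn^N = 0$.

\begin{lemma} \label{lm:nilp}
In the situation of \eqref{eq:dh},
the ideal $\fm \subset \Lambda$ generated by all $a$ and $a^*$
satisfies $\fm^N = 0$.
\end{lemma}

\begin{proof}
Put $a^\dagger = a^*(1+aa^*)^{-1}$, so that
$(1+a^*a)^{-1} = 1 - a^\dagger a$ and $(1+aa^*)^{-1} = 1 - aa^\dagger$.
In particular,
\[
 \bigl( (1+bb^*)(1+cc^*) \bigr)^{-1}
 = u_b^{-1}(1 - bb^\dagger)
 = 1 - cc^\dagger - u_b^{-1} bb^\dagger.
\]
The two products in \eqref{eq:mult} are equal in $\Lambda$,
and hence so are their inverses.
Summed over the vertices, these two statements read
\begin{align} \label{eq:two}
 \sum_a (a^*a - aa^*u_a) = 0,
 \qquad
 \sum_a (a^\dagger a - u_a^{-1} a a^\dagger) = 0.
\end{align}
Consider the matrices
\begin{align} \label{eq:rho}
 \rho(e_v) = \begin{pmatrix} e_v & 0 \\ 0 & e_v \end{pmatrix},
 \qquad
 \rho(a) = \begin{pmatrix} a & 0 \\ 0 & u_a^{-1}a \end{pmatrix},
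 \qquad
 \rho(a^*) = \begin{pmatrix} 0 & a^*u_a \\ a^\dagger & 0 \end{pmatrix}.
\end{align}
The diagonal entries of $\sum_a [\rho(a^*), \rho(a)]$ are zero,
and the other two are the sums in \eqref{eq:two}.
So $\rho$ is a homomorphism $\Pi \to M_2(\Lambda)$.

For a left ideal $I \subset \Lambda$,
this makes $I \oplus I$ a $\Pi$-module, with
\[
 \rho(a)(I \oplus I) = aI \oplus u_a^{-1}aI,
 \qquad
 \rho(a^*)(I \oplus I) = a^*I \oplus a^*I.
\]
Since $u_b^{-1} = 1-cc^\dagger$, we have $u_b^{-1}bI + cI = bI + cI$.
Summing over all arrows gives $\fn(I \oplus I) = \fm I \oplus \fm I$.
By induction,
$\fm^N \oplus \fm^N = \fn^N(\Lambda \oplus \Lambda) = 0$.
\end{proof}

\begin{proposition} \label{pr:A}
Let $F^p \subset \sM$ be the span of the paths of weight at least $p$.
With this filtration, $\sM$ is a convergent deformation of $\sG$.
\end{proposition}

\begin{proof}
By \eqref{eq:Gconv}, only the situation of \eqref{eq:dh} needs an argument.
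The term $bb^*cc^*$ has weight $2$, so $\gr \sM = \sG$, which is (a).

A path of degree $0$ in $F^{2N}$ factors as $\gamma\gamma'$,
where $\gamma$ has length $N$ and $\gamma' \in F^N$.
By Lemma~\ref{lm:nilp} we have $\gamma = d\sigma$ for some $\sigma$,
and so $\gamma\gamma' = d(\sigma\gamma') \in dF^N$.
Thus $H^0(F^{2N}) \to H^0(F^N)$ is zero.
It is also surjective, because $\Pi_q = 0$ for $q \ge N$.
Hence $F^N$ has cohomology only in negative degrees.

As a right module, $F^N = \bigoplus_\gamma \gamma \sM$,
where $\gamma$ runs over the finitely many paths of weight $N$
whose rightmost letter has weight $1$.
Since $\sM$ lies in non-positive degrees,
$d\gamma$ involves only generators of higher degree than $\gamma$.
So this module is semi-free, and
\[
 F^N \Lotimes_{\sM} F^p \simeq F^N \otimes_{\sM} F^p
 = \bigoplus_\gamma \gamma F^p = F^{N+p}.
\]
Over a dg algebra in non-positive degrees,
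upper bounds for the degrees of cohomology add under derived tensor products.
By induction, $H^j(F^p) = 0$ for $j > -\lfloor p/N \rfloor$, which gives (b).
\end{proof}

\begin{remark}
The nilpotence of $\fm$ can also be deduced from the isomorphism
$\Lambda \cong \Pi$ of \cite{CB,Kap}.
Here that isomorphism is a consequence of
Propositions~\ref{pr:rigid} and \ref{pr:A}.
The matrices \eqref{eq:rho} imitate the passage
from a triangle group to the reflection group containing it with index two.
Etingof and Rains \cite{ER} use this passage
to study deformations of group algebras.
\end{remark}

\section{Matrix factorizations and the $x_0$-adic filtration}
\label{sc:B}

Let $S = \bC[x_0,\ldots,x_{n+1}]$,
graded by the character group $L$ of $\Gamma_\w$.
Write $\chi_i = \deg x_i$ and $\chi = \deg W = \chi_0 + \cdots + \chi_{n+1}$.
Let $\Gamma_f$ be the analogous group for $f$.
Then $L$ is obtained from the character group $L_f$ of $\Gamma_f$
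by adjoining $\chi_3, \ldots, \chi_{n+1}$ with relations $2\chi_i = \chi$.
Thus $L_f \subset L$, and $\chi_3, \ldots, \chi_{n+1}$
form a basis of $L/L_f \cong (\bZ/2)^{n-1}$. Put
\[
 \cC = \mf(\bA^{n+2}, \Gamma_\w, W),
 \qquad
 \Cb = \mf(\bA^{n+1}, \Gamma_\w, \w),
\]
where $\bA^{n+1} = \{x_0 = 0\}$.

We use the following standard facts.
Up to summands, objects are factorizations by graded free modules of finite rank,
and the twist $(\chi)$ equals the shift $[2]$.
The homotopy category of such factorizations is the graded singularity category
of the hypersurface, that is,
the bounded derived category of graded modules modulo perfect complexes
\cite{Orl1,BFK}.
Write $(y,z)$ for the rank one factorization of $yz$.
If $W = \sum_i y_iz_i$ with $(y_i)$ a regular sequence,
then $\bigotimes_i (y_i,z_i)$ corresponds to the quotient of $S$ by all the $y_i$
\cite[Section 2]{Dyc}, and likewise for $\w$.
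Finally, $\Cb$ has Serre functor $(\chi_0)[n-1]$
by graded Auslander--Reiten duality
(\cite{AR}; see \cite[Theorem 2.18]{FK} for general groups).

\begin{theorem}[{\cite[Theorem 1]{HS}, \cite[Proposition 3.4]{Sei1}}]
\label{th:curve}
There is a factorization $T = \bigoplus_v T_v$
which split-generates $\mf(\bA^2, \Gamma_f, f)$
and satisfies $\Hom^*(T,T) \cong A$, concentrated in degree $0$,
with $e_v$ the projection to $T_v$.
\end{theorem}

The first reference identifies $\mf(\bA^2, \Gamma_f, f)$
with the Fukaya--Seidel category of $\check f$,
and the second identifies the latter with $\perf A$.

The extra monomial of $W$ can be absorbed into one of the quadratic terms.
Indeed,
\begin{align}
 K = (x_3,x_3) \otimes \cdots \otimes (x_n,x_n)
     \otimes (x_{n+1},\, x_{n+1} + x_0x_1 \cdots x_n)
\end{align}
is a graded factorization of $W-f$ over $S$;
for $n=2$ only the last factor is present.
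As in Kn\"orrer's construction \cite{Kno},
tensoring with $K$ over $\bC[x_1,x_2]$ defines a dg functor
$\mf(\bA^2,\Gamma_f,f) \to \cC$. Put
\begin{align}
 P = T \otimes K \in \cC,
 \qquad
 \Pb = P/x_0P \in \Cb,
 \qquad
 \sE = \hom(P,P).
\end{align}

\begin{lemma} \label{lm:finite}
There is an $m$ such that $x_1^m, \ldots, x_{n+1}^m$
act null-homotopically on every factorization of $W$.
For each $j$, one has $\Hom^j(P, P(-p\chi_0)) = 0$ for $p \gg 0$.
\end{lemma}

\begin{proof}
At a critical point of $W$ we have $\partial_0 W = x_1 \cdots x_{n+1} = 0$.
The equations $x_i\partial_i W = 0$ then force every monomial of $\w$ to vanish,
because the exponent matrix of $\w$ is invertible.
By \eqref{eq:table}, this gives $x_2 = \cdots = x_{n+1} = 0$.
It also gives $x_1 = 0$, unless the first monomial of $f$ is $x_1^rx_2$,
in which case $0 = \partial_2 W = x_1^r$.
So the Jacobian ideal of $W$ contains a power of each of $x_1, \ldots, x_{n+1}$.
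Differentiating $d^2 = W$ shows that this ideal acts null-homotopically.

It follows that the finitely generated graded $S$-module
$Y = \bigoplus_{\lambda \in L} \Hom^j(P,P(\lambda))$
is finitely generated over $\bC[x_0]$.
Let $\delta \colon L \to \bQ$ be the homomorphism with $\delta(\chi)=1$.
In every column of \eqref{eq:table} we have $\delta(\chi_1+\chi_2) > 1/2$, so
\[
 \delta(\chi_0) = 1 - \delta(\chi_1+\chi_2) - (n-1)/2 < 0.
\]
Hence $\delta$ is bounded above on the degrees occurring in $Y$,
whereas $\delta(-p\chi_0) \to +\infty$.
\end{proof}

\begin{lemma} \label{lm:gen}
The objects $P$ and $\Pb$ split-generate $\cC$ and $\Cb$ respectively,
and $\Hom^*(\Pb,\Pb) \cong A$.
\end{lemma}

\begin{proof}
Work in the singularity category of $S/(W)$,
and put $\cO = S/(x_1,\ldots,x_{n+1}) = \bC[x_0]$.
The twists of $\cO$ split-generate, by the usual argument (cf.~\cite{Orl2}).
Namely, by Lemma~\ref{lm:finite} any object is a summand of its tensor product
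with the Koszul complex on $x_1^m, \ldots, x_{n+1}^m$.
The cohomology modules of this product are iterated extensions
of finitely generated graded $\bC[x_0]$-modules,
and these have finite resolutions by sums of twists of $\cO$.

Write $f = x_1f_1 + x_2f_2$.
Tensoring with $K$ sends $(x_1,f_1) \otimes (x_2,f_2)$ to $\cO$.
Since $T$ split-generates, the thick subcategory generated by $P$
contains $\cO(\lambda)$ for all $\lambda \in L_f$.
For $i \ge 3$, the module $\bC[x_0,x_i]/(x_i^2)$ is perfect,
being the quotient of $S/(W)$ by the regular sequence $(x_k)_{k \ne 0,i}$.
It is an extension of $\cO$ by $\cO(-\chi_i)$,
so $\cO(\chi_i) \cong \cO[1]$.
Thus we obtain all twists of $\cO$, and $P$ split-generates.
The same proof with $x_0$ set to zero applies to $\Pb$.

The factorization $\Pb$ is the exterior tensor product of $T$
and the $(x_i,x_i)$ for $3 \le i \le n+1$.
With the grading forgotten,
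the endomorphism complex of $(x_i,x_i)$ over $\bC[x_i]$
has two-dimensional cohomology.
It is spanned by the identity and an odd class,
whose $L$-degree is $\chi_i$ modulo $\chi$.
No nonempty product of distinct odd classes has degree in $L_f$.
The K\"unneth formula therefore gives
$\Hom^*(\Pb,\Pb) \cong \Hom^*(T,T) \cong A$.
\end{proof}

\begin{proposition} \label{pr:B}
Let $F^p \subset \sE$ consist of the morphisms divisible by $x_0^p$.
With this filtration, $\sE$ is a convergent deformation of $\sG$.
\end{proposition}

\begin{proof}
Division by $x_0^p$ identifies $F^p$ with $\hom(P,P(-p\chi_0))$,
so (b) follows from Lemma~\ref{lm:finite}.
It also gives
\[
 \gr \sE = \bigoplus_{p \ge 0} B_p,
 \qquad \text{where } B_p = \hom(\Pb, \Pb(-p\chi_0)) \text{ for } p \in \bZ,
\]
with multiplication given by composition.

Choose cocycles in the summands $e_v B_0 e_{v'}$
representing the arrows of $Q$.
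By Lemma~\ref{lm:gen}, they define a quasi-isomorphism $A \to B_0$,
and each $B_p$ becomes a complex of $A$-bimodules.
The composition map
$\hom(\Pb,Y) \Lotimes_A \hom(X,\Pb) \to \hom(X,Y)$
is a quasi-isomorphism for $Y = \Pb$, and hence for all $Y \in \Cb$.
Taking twists of $\Pb$ for $X$ and $Y$, we find that multiplication induces
\begin{align} \label{eq:tensor}
 B_p \Lotimes_A B_q \xrightarrow{\ \sim\ } B_{p+q}
 \qquad \text{for all } p, q \in \bZ.
\end{align}

By Serre duality, the cohomology of $B_{-1}$ is the bimodule $DA$,
placed in the single degree $n-1$.
So $B_{-1} \simeq DA[1-n]$ in the derived category of bimodules.
Its inverse is $B_1$ by \eqref{eq:tensor},
and hence $B_1 \simeq \sG_1$ by \eqref{eq:inverse}.
As $\sG_1$ is a bounded complex of projective bimodules,
this isomorphism is induced by a chain map $\sG_1 \to B_1$.
The chain map extends to a map of dg algebras
from the tensor algebra $\sG$ to $\gr \sE$.
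By \eqref{eq:tensor}, the extension is a quasi-isomorphism in every weight,
which proves (a).
\end{proof}

\begin{remark}
That adjoining $x_0$ amounts to taking the tensor algebra
of the shifted inverse Serre functor is the central observation
of \cite[Section 4]{LU2}.
There it is applied after $W$ has been replaced by $\w$.
Here it is needed only for the associated graded algebra.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Propositions~\ref{pr:A} and \ref{pr:B},
Proposition~\ref{pr:rigid} gives quasi-isomorphisms
$\sE \leftarrow \sG \to \sM$.
With Lemma~\ref{lm:gen} and \eqref{eq:W}, we conclude that
\[
 \mf(\bA^{n+2}, \Gamma_\w, W)
 \simeq \perf \sE
 \simeq \perf \sG
 \simeq \perf \sM
 \simeq \cW(\wv^{-1}(1)). \qedhere
\]
\end{proof}

\begin{thebibliography}{MOV}

\bibitem[Asp]{Asp}
J.~Asplund,
\emph{Simplicial descent for Chekanov--Eliashberg dg-algebras},
J. Topol. \textbf{16} (2023).

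\bibitem[AR]{AR}
M.~Auslander and I.~Reiten,
\emph{Almost split sequences for $\bZ$-graded rings},
in Lecture Notes in Math. \textbf{1273}, Springer, 1987.

\bibitem[BFK]{BFK}
M.~Ballard, D.~Favero, and L.~Katzarkov,
\emph{A category of kernels for equivariant factorizations
and its implications for Hodge theory},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014).

\bibitem[CB]{CB}
W.~Crawley-Boevey,
\emph{Monodromy for systems of vector bundles
and multiplicative preprojective algebras},
Bull. Lond. Math. Soc. \textbf{45} (2013), arXiv:1109.2018.

\bibitem[CBH]{CBH}
W.~Crawley-Boevey and M.~P.~Holland,
\emph{Noncommutative deformations of Kleinian singularities},
Duke Math. J. \textbf{92} (1998).

\bibitem[CBS]{CBS}
W.~Crawley-Boevey and P.~Shaw,
\emph{Multiplicative preprojective algebras, middle convolution
and the Deligne--Simpson problem},
Adv. Math. \textbf{201} (2006).

\bibitem[Dyc]{Dyc}
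T.~Dyckerhoff,
\emph{Compact generators in categories of matrix factorizations},
Duke Math. J. \textbf{159} (2011).

\bibitem[EL1]{EL1}
T.~Etg\"u and Y.~Lekili,
\emph{Koszul duality patterns in Floer theory},
Geom. Topol. \textbf{21} (2017), arXiv:1502.07922.

\bibitem[EL2]{EL2}
T.~Etg\"u and Y.~Lekili,
\emph{Fukaya categories of plumbings and multiplicative preprojective algebras},
Quantum Topol. \textbf{10} (2019), arXiv:1703.04515.

\bibitem[ER]{ER}
P.~Etingof and E.~Rains,
\emph{New deformations of group algebras of Coxeter groups},
Int. Math. Res. Not. (2005).

\bibitem[FK]{FK}
D.~Favero and T.~L.~Kelly,
\emph{Fractional Calabi--Yau categories from Landau--Ginzburg models},
Algebr. Geom. \textbf{5} (2018), arXiv:1610.04918.

\bibitem[Gam]{Gam}
B.~Gammage,
\emph{Mirror symmetry for Berglund--H\"ubsch Milnor fibers},
arXiv:2010.15570.

\bibitem[HS]{HS}
M.~Habermann and J.~Smith,
\emph{Homological Berglund--H\"ubsch mirror symmetry for curve singularities},
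J. Symplectic Geom. \textbf{18} (2020), arXiv:1903.01351.

\bibitem[Hap]{Hap}
D.~Happel,
\emph{Triangulated categories in the representation theory
of finite-dimensional algebras},
Cambridge University Press, 1988.

\bibitem[Kap]{Kap}
D.~Kaplan,
\emph{Multiplicative preprojective algebras of Dynkin quivers},
arXiv:2104.08362.

\bibitem[KL]{KL}
D.~Karabas and S.~Lee,
\emph{The wrapped Fukaya category of plumbings},
arXiv:2405.10783.

\bibitem[Kel]{Kel}
B.~Keller,
\emph{Deformed Calabi--Yau completions},
J. Reine Angew. Math. \textbf{654} (2011).

\bibitem[Kn]{Kno}
H.~Kn\"orrer,
\emph{Cohen--Macaulay modules on hypersurface singularities. I},
Invent. Math. \textbf{88} (1987).

\bibitem[LU1]{LU1}
Y.~Lekili and K.~Ueda,
\emph{Homological mirror symmetry for Milnor fibers
via moduli of $A_\infty$-structures},
arXiv:1806.04345.

\bibitem[LU2]{LU2}
Y.~Lekili and K.~Ueda,
\emph{Homological mirror symmetry for Milnor fibers of simple singularities},
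Algebr. Geom. \textbf{8} (2021), arXiv:2004.07374.

\bibitem[LW]{LW}
J.~Liu and Z.~Wang,
\emph{$A_\infty$-deformations of zigzag algebras via Ginzburg dg algebras},
arXiv:2301.06757.

\bibitem[MOV]{MOV}
A.~Malkin, V.~Ostrik, and M.~Vybornov,
\emph{Quiver varieties and Lusztig's algebra},
Adv. Math. \textbf{203} (2006).

\bibitem[Or1]{Orl1}
D.~Orlov,
\emph{Derived categories of coherent sheaves
and triangulated categories of singularities},
in Progr. Math. \textbf{270}, Birkh\"auser, 2009.

\bibitem[Or2]{Orl2}
D.~Orlov,
\emph{Formal completions and idempotent completions
of triangulated categories of singularities},
Adv. Math. \textbf{226} (2011).

\bibitem[Sch]{Sch}
T.~Schedler,
\emph{Zeroth Hochschild homology of preprojective algebras over the integers},
Adv. Math. \textbf{299} (2016), arXiv:0704.3278.

\bibitem[Se1]{Sei1}
P.~Seidel,
\emph{More about vanishing cycles and mutation},
in Symplectic geometry and mirror symmetry (Seoul, 2000),
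World Scientific, 2001.

\bibitem[Se2]{Sei2}
P.~Seidel,
\emph{Suspending Lefschetz fibrations,
with an application to local mirror symmetry},
Comm. Math. Phys. \textbf{297} (2010).

\end{thebibliography}

\end{document}
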